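\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1 \mid #2}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Elastic curves with repelling endpoints]{Curve-shortening flow of open elastic curves with repelling endpoints:\\ Uniqueness, long-time behaviour and vanishing bending energy}
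\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badal constructed global solutions of an $L^2$-type gradient flow for planar elastic curves with Coulomb repulsion between the endpoints. We prove that, for every $H^2$ initial curve, the solution is unique, becomes smooth instantly, and converges exponentially to one of an explicit sequence of stationary curves. For an open and dense set of initial curves the limit is a unit segment. As the bending coefficient $\eps$ tends to zero, the flow converges with rate $\sqrt\eps$ to a curve-shortening flow with repelling endpoints, up to the first singular time of the latter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider open, immersed plane curves in the class
\[
\AC:=\{\gamma\in H^2(0,1;\RR^2)\colon \abs{\gamma_s}\equiv L>0,\ \gamma(0)\ne\gamma(1)\},
\]
moving by steepest descent of the energy
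\begin{equation}\label{energy}
E_\eps(\gamma):=L+\eps W(\gamma)-\log\abs{\gamma(1)-\gamma(0)},\qquad W(\gamma):=\frac12\int_\gamma\kappa^2\,d\sigma.
\end{equation}
Here $L$ is the length, $\kappa$ the curvature and $\sigma$ the arclength. Badal \cite{Badal} proposed \eqref{energy} as a simplified model for a string defect that joins two fractional vortices of equal charge, see \cite{BCDP}. The bending term $\eps W$ serves as a regularization.

Let $p=\gamma(0)$, $q=\gamma(1)$ and $d=q-p$, and let $\xi$ and $\nu$ be the unit tangent and its anti-clockwise rotation. We set
\[
F:=\frac d{\abs d^2},\qquad \Sigma:=\Big(1-\frac\eps2\kappa^2\Big)\xi-\eps\kappa_\sigma\nu-F,\qquad v:=\kappa-\eps\Big(\kappa_{\sigma\sigma}+\frac12\kappa^3\Big),
\]
so that $\Sigma_\sigma=v\nu$. The flow of \cite{Badal} is the system
\begin{equation}\label{flow}
\ip{\gamma_t}{\nu}=v,\qquad p_t=\Sigma(0),\qquad q_t=-\Sigma(1),\qquad \kappa(0)=\kappa(1)=0.
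\end{equation}
The main theorem of \cite{Badal} states that a subsequence of minimizing movements converges to a global solution of \eqref{flow}. It does not address uniqueness, smoothness, or the limits $t\to\infty$ and $\eps\to0$, and we know of no later work on these questions. In the simulations of \cite{Badal} a sine-shaped curve becomes a unit segment, a $\gamma$-shaped curve keeps its loop, and an asymmetric $\gamma$-shaped curve loses it.

We prove the following for every $\eps>0$ and every initial curve in $\AC$.
\begin{enumerate}
\item[(a)] The solution is unique. For $t>0$ it is smooth and depends analytically on time and on the initial curve. The whole family of minimizing movements converges (Theorem \ref{thm:wp}).
\item[(b)] Up to isometries, the stationary curves are the unit segment $\Gamma_0$ and one explicit elastica $\Gamma_n$ for each $n\ge1$. Each $\Gamma_n$ is nondegenerate modulo rigid motions and has Morse index $n$ (Theorem \ref{thm:stat}).
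\item[(c)] The solution converges smoothly and exponentially to a stationary curve. If the limit is a segment, the rate is $e^{-2t}$, which is optimal (Theorem \ref{thm:conv}). The limit is a segment for an open and dense set of initial curves (Theorem \ref{thm:basin}).
\item[(d)] As $\eps\to0$, the solutions converge in $H^1$ with rate $\sqrt\eps$ to the flow with $\eps=0$, up to its first singular time (Theorem \ref{thm:limit}). If the latter flow is global, as it is for graphs, then for small $\eps$ the solution of \eqref{flow} tends to a unit segment (Theorem \ref{thm:global}).
\end{enumerate}
The singular time in (d) can be finite, and we make no claim about the limit $\eps\to0$ after it. In Section \ref{sec:exp} we return to the simulations.

Related results are known under other boundary conditions. Uniqueness for elastic flows with $H^2$ data was proved by Okabe and Wheeler \cite{OW} for closed curves, and by Rupp and Spener \cite{RS} for clamped curves of fixed length. Convergence as $t\to\infty$ is usually derived from a {\L}ojasiewicz--Simon inequality \cite{DPS,MP}, which by itself does not identify the limit or give an exponential rate. M\"uller and Yoshizawa \cite{MY} classified the length-penalized elasticae with pinned endpoints and decided their stability. Our curves $\Gamma_n$, $n\ge1$, belong to their family of loops, with the distance of the endpoints now selected by the Coulomb force.

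The limit $\eps\to0$ was treated by Bellettini, Mantegazza and Novaga \cite{BMN} for closed curves, and by Bellettini, Lorenzini, Novaga and Scala \cite{BLNS} for fixed endpoints and $C^{4,\alpha}$ data with zero curvature at the ends. These papers prove smooth convergence by compactness. It is pointed out in \cite{BLNS} that moving endpoints produce boundary terms which that method does not control. In our problem the limit flow does not even retain the condition $\kappa(0)=\kappa(1)=0$.

Let us outline the proofs. We use the tangent angle and the length as unknowns, as in \cite{HLS}. The dynamic boundary conditions then become lower order point sources in a Neumann problem, and (a) follows from an energy estimate and Angenent's parameter trick \cite{Angenent}. For (b) we write the second variation as a Sturm--Liouville form plus finitely many squares. Its nondegeneracy gives the {\L}ojasiewicz inequality with exponent $\frac12$. The density statement in (c) follows the classical scheme of invariant cones and backward uniqueness, see \cite{Henry}. For (d) we avoid estimates on derivatives of the curvature and use a relative energy instead. It is a parametric version of the tilt excess of Fischer, Hensel, Laux and Simon \cite{FHLS}, with the bending energy added; compare also the direction energy of Miura and Rupp \cite{MR}.

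\section{Notation and well-posedness}\label{sec:wp}

We identify $\RR^2$ with $\CC$, write $\ip ab$ for the Euclidean scalar product, and set $I:=[0,1]$. Unless indicated otherwise, integrals are taken over $I$ with respect to $s$, and $\norm\cdot$ is the corresponding $L^2$ norm. Positive constants $c,C$ may change from line to line. In Sections \ref{sec:wp} and \ref{sec:long} we fix $\eps>0$, allow constants to depend on it, and write $E=E_\eps$. Since $\abs d\le L$, we have $E_\eps\ge1$, and a bound $E_\eps\le R$ implies
\begin{equation}\label{bounds}
c\le\abs d\le L\le C,\qquad \eps W\le C,
\end{equation}
with constants depending only on $R$.

Every $\gamma\in\AC$ has the form $\gamma(s)=p+L\int_0^se^{i\theta}$, where $u=(\theta,L)$ belongs to the open subset
\[
U:=\Big\{(\theta,L)\colon L>0,\ \int e^{i\theta}\ne0\Big\}\quad\text{of}\quad X:=H^1(I)\times\RR.
\]
The angle $\theta$ is unique modulo $2\pi$, and the coordinates $(p,u)$ make $\AC$, with the $H^2$ topology, an analytic manifold. We have $\xi=e^{i\theta}$, $\nu=i\xi$, $\kappa=\theta_s/L$ and
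\begin{equation}\label{Etheta}
E(u)=L-\log L+\frac\eps{2L}\int\theta_s^2-\log\Big|\int e^{i\theta}\Big|.
\end{equation}
If $\theta\in H^2$ and $\theta_s(0)=\theta_s(1)=0$, an integration by parts gives
\begin{equation}\label{DE}
DE(u)(\varphi,\ell)=\int\ip{\Sigma}{\ell\xi+L\varphi\nu}.
\end{equation}
For vector fields $a,b$ on $I$ we put
\[
(a,b)_\gamma:=L\int\ip a\nu\ip b\nu+\ip{a(0)}{b(0)}+\ip{a(1)}{b(1)},
\]
and we define the dissipation $\cD(\gamma):=L\int v^2+\abs{\Sigma(0)}^2+\abs{\Sigma(1)}^2$. By $\Sigma_\sigma=v\nu$ and \eqref{DE}, smooth solutions of \eqref{flow} satisfy
\begin{equation}\label{weak}
(\gamma_t,\eta)_\gamma=-\int\ip\Sigma{\eta_s}\quad\text{for all }\eta\in H^1,\qquad \frac d{dt}E=\int\ip\Sigma{\gamma_{st}}=-\cD.
\end{equation}
For $\eps=0$, formulas \eqref{DE} and \eqref{weak} hold without any condition on $\kappa$ at the endpoints.

\begin{definition}
A \emph{solution} is a map $\gamma\in H^1_\loc([0,\infty);L^2)\cap L^2_\loc([0,\infty);H^4)$ such that $\gamma(t)\in\AC$ for all $t$, the endpoints $p,q$ belong to $H^1_\loc([0,\infty))$, and \eqref{flow} holds almost everywhere.
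\end{definition}

By interpolation, solutions belong to $C([0,\infty);H^2)$. We use the following result, which is contained in Theorems 1, 3 and 9 of the arXiv version of \cite{Badal}.

\begin{theorem}[Existence, Badal \cite{Badal}]\label{thm:badal}
Let $\gamma_0\in\AC$. Every sequence of time steps tending to zero has a subsequence along which the minimizing movements of \cite{Badal} converge in $L^\infty_\loc([0,\infty);C^{1,\alpha})$, $\alpha<\frac12$, to a solution with initial curve $\gamma_0$.
\end{theorem}

\subsection{The equation for the angle}

Let $\Delta$ be the Neumann Laplacian on $I$, with eigenfunctions $\cos(\pi ks)$, and let $H_r$ be the Hilbert space with norm $\norm{(1-\Delta)^{r/2}\theta}$. Then $H_1=H^1$, $H_{-1}$ is its dual, and $H_3=\{\theta\in H^3\colon\theta_s(0)=\theta_s(1)=0\}$. Finite measures on $I$ embed into $H_{-r}$ for $r>\frac12$. The operator $\Delta^2\colon H_3\to H_{-1}$ acts by $\langle\Delta^2\theta,\varphi\rangle=-\int\theta_{sss}\varphi_s$. We set $Z:=H_{-1}\times\RR$ and
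\[
\EE_T:=\big(H^1(0,T;H_{-1})\cap L^2(0,T;H_3)\big)\times H^1(0,T)\subset C([0,T];X).
\]
For $u\in U$ with $\theta\in H_3$ we define
\begin{equation}\label{vw}
\begin{aligned}
w_0&:=1-\ip F{\xi(0)},& v_0&:=-\ip F{\nu(0)}-\eps L^{-2}\theta_{ss}(0),\\
w_1&:=\ip F{\xi(1)}-1,& v_1&:=\ip F{\nu(1)}+\eps L^{-2}\theta_{ss}(1),\\
g&:=w_1-w_0-\int v\theta_s,\quad& w(s)&:=w_0+sg+\int_0^sv\theta_s.
\end{aligned}
\end{equation}
Thus $\Sigma(0)=(w_0+iv_0)\xi(0)$ and $-\Sigma(1)=(w_1+iv_1)\xi(1)$.

\begin{lemma}\label{lem:angle}
Let $\gamma$ be a solution, and choose $\theta$ continuous in $(s,t)$. Then $u\in\EE_T$ for every $T$. For almost every $t$ we have $\gamma_t=w\xi+v\nu$, and
\begin{equation}\label{angle}
L_t=g,\qquad L\langle\theta_t,\varphi\rangle=v_1\varphi(1)-v_0\varphi(0)-\int v\varphi_s+\int w\theta_s\varphi\quad\text{for all }\varphi\in H^1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:angle}]
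Let $z:=\gamma_s$. From $\theta_s=L^{-2}\operatorname{Im}(z_s\bar z)$ we get $\norm{\theta_s}_{H^2}\le C\norm z_{H^1}\norm z_{H^3}$, so $\theta\in L^2(0,T;H_3)$. For $\varphi\in H^1$ we have
\[
\frac d{dt}\int z\varphi=q_t\varphi(1)-p_t\varphi(0)-\int\gamma_t\varphi_s.
\]
Hence $z\in H^1(0,T;H_{-1})\cap C([0,T];H^1)$. Since $z$ does not vanish, mollification in time shows that $\log z=\log L+i\theta$ belongs to $H^1(0,T;H_{-1})$, with $\langle(\log z)_t,\varphi\rangle=\langle z_t,\varphi/z\rangle$. Writing $\gamma_t=(\omega+iv)\xi$, we obtain
\[
L_t\int\varphi+iL\langle\theta_t,\varphi\rangle=(w_1+iv_1)\varphi(1)-(w_0+iv_0)\varphi(0)-\int(\omega+iv)(\varphi_s-i\theta_s\varphi).
\]
For real $\varphi$, the real part says that $\omega_s=L_t+v\theta_s$, $\omega(0)=w_0$ and $\omega(1)=w_1$. Thus $L_t=g$ and $\omega=w$. The imaginary part is the second equation in \eqref{angle}.
\end{proof}

In particular, under \eqref{bounds},
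\begin{equation}\label{speed}
\norm{\gamma_t}+\abs{L_t}\le C(1+\norm\kappa)\sqrt\cD.
\end{equation}
We insert $v=L^{-1}\theta_s-\eps L^{-3}(\theta_{sss}+\frac12\theta_s^3)$ into \eqref{angle} and write the result as
\begin{equation}\label{abstract}
u_t=\cF(u):=\big(-\eps L^{-4}\Delta^2\theta+f(u),\ g(u)\big).
\end{equation}
No third derivatives occur in $f$ and $g$, because
\[
\int_0^sv\theta_s=\int_0^s\Big(\frac{\theta_s^2}L+\frac\eps{L^3}\Big(\theta_{ss}^2-\frac12\theta_s^4\Big)\Big)-\frac\eps{L^3}\theta_s\theta_{ss}.
\]

\begin{lemma}\label{lem:structure}
The map $\cF$ is analytic from $\{u\in\EE_T\colon u([0,T])\subset U\}$ to $L^2(0,T;Z)$. Let $K\subset U$ be compact, let $u,\hat u\in K$ with $\theta,\hat\theta\in H_3$, and set $M:=1+\norm\theta_{H_3}+\norm{\hat\theta}_{H_3}$. Let either $h=u-\hat u$ and $b=\cF(u)-\cF(\hat u)+(\eps L^{-4}\Delta^2\psi,0)$, or $h\in H_3\times\RR$ and $b=D\cF(u)h+(\eps L^{-4}\Delta^2\psi,0)$, where $h=(\psi,\ell)$. Then, for every $\delta>0$,
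\begin{equation}\label{lower}
\norm b_Z\le\delta\norm\psi_{H_3}+C(\delta,K)M\norm h_X.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Both $f$ and $g$ are finite sums of terms $a(u)B(\theta,\dots,\theta)$. The scalar $a(u)$ is built from $L^{\pm1}$, $\cos\theta$, $\sin\theta$ and $\abs{\int e^{i\theta}}^{-2}$ by sums, products, integration and evaluation at the endpoints. It is therefore analytic on $U$, and also as a map from $C([0,T];U)$ to $C([0,T])$. The form $B$ is constant or multilinear. The multilinear forms which occur are
\begin{itemize}
\item $\theta_{ss}(j)\delta_j$ for $j=0,1$, and the functionals $\varphi\mapsto\int\theta_s\varphi_s$ and $\varphi\mapsto\int\theta_s^3\varphi_s$;
\item the numbers $\int P$, where $P\in\{\theta_s^2,\theta_s^4,\theta_{ss}^2\}$;
\item the $L^1$ functions $\theta_s$, $s\theta_s$, $s\theta_s\int P$, $\theta_s\int_0^sP$ and $\theta_s^2\theta_{ss}$.
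\end{itemize}
The norms $\norm{\theta_s}_\infty$, $\norm{\theta_{ss}}$ and $\norm{\theta_{ss}}_\infty$ are at most $C\norm\theta_{H_1}^{1-\alpha}\norm\theta_{H_3}^\alpha$ with $\alpha=\frac14$, $\frac12$ and $\frac34$, respectively. So in each case
\[
\norm{B(\theta^1,\dots,\theta^m)}_{H_{-1}\text{ or }\RR}\le C\prod_j\norm{\theta^j}_{H_1}^{1-\alpha_j}\norm{\theta^j}_{H_3}^{\alpha_j},\qquad 0\le\alpha_j\le\frac34,\quad\sum_j\alpha_j\le1.
\]
By H\"older's inequality $B$ is a bounded multilinear map from $\EE_T^m$ to $L^2(0,T)$, with values in $H_{-1}$ or $\RR$. This gives the analyticity. Varying $a(u)$, or the factor $L^{-4}$ in \eqref{abstract}, contributes at most $CM\norm h_X$ to $b$. Varying the $j$-th entry of $B$ contributes at most $C(M\norm\psi_{H_1})^{1-\alpha_j}\norm\psi_{H_3}^{\alpha_j}$. Young's inequality yields \eqref{lower}.
\end{proof}

\subsection{Uniqueness and regularity}

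\begin{theorem}[Well-posedness]\label{thm:wp}
For every $\gamma_0\in\AC$ there is exactly one solution $\gamma$ with initial curve $\gamma_0$. For every $k$, the map $(t,\gamma_0)\mapsto\gamma(t)$ is real analytic from $(0,\infty)\times\AC$ to $H^k$. Moreover,
\begin{equation}\label{identity}
E(\gamma(t))+\int_0^t\cD\,dt'=E(\gamma_0)\qquad\text{for all }t\ge0,
\end{equation}
and the convergence in Theorem \ref{thm:badal} holds without passing to a subsequence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\textit{A linear estimate.} Let $h=(\psi,\ell)\in\EE_T$ solve $h_t+(a\Delta^2\psi,0)=b+b_0$. Assume that $a\in C([0,T])$ is positive, that $b$ obeys \eqref{lower} with some $M\in L^2(0,T)$, and that $b_0\in L^2(0,T;Z)$. Testing with $((1-\Delta)\psi,\ell)$ and choosing $\delta$ small, we find
\[
\frac d{dt}\norm h_X^2+c\norm\psi_{H_3}^2\le C(1+M^2)\norm h_X^2+C\norm{b_0}_Z^2.
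\]
Gronwall's lemma and the equation give
\begin{equation}\label{linear}
\norm h_{\EE_T}\le C\big(\norm{h(0)}_X+\norm{b_0}_{L^2(0,T;Z)}\big).
\end{equation}

\textit{Uniqueness.} By Lemma \ref{lem:structure}, estimate \eqref{linear} applies with $b_0=0$ to the difference of two $U$-valued solutions of \eqref{abstract} in $\EE_T$. So $u$ is determined by $u(0)$, and then $p$ is determined by $p_t=\Sigma(0)$. The convergence of all minimizing movements follows from Theorem \ref{thm:badal}. We write $u(t)=S_t(u_0)$; this is a semiflow on $U$.

\textit{Analyticity.} For $\lambda>0$, the function $u^\lambda(t):=S_{\lambda t}(u_0)$, $t\in[0,1]$, is the only zero in $\EE_1$ of the analytic map
\[
u\mapsto\big(u_t-\lambda\cF(u),\ u(0)-u_0\big)\in L^2(0,1;Z)\times X.
\]
The derivative of this map at $u^\lambda$ is $h\mapsto(h_t+(a\Delta^2\psi,0)-b(h),h(0))$, with $a$ and $b$ as above. Estimate \eqref{linear} holds uniformly if $b$ is multiplied by a factor in $[0,1]$, and for $b=0$ the linear problem is solved by cosine series. By the method of continuity the derivative is an isomorphism. The implicit function theorem shows that $(\lambda,u_0)\mapsto u^\lambda\in\EE_1$ is analytic. In particular $S_\lambda(u_0)=u^\lambda(1)$ is analytic in $(\lambda,u_0)$. So is
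\[
p(\lambda)-p(0)=\lambda\int_0^1\big((w_0+iv_0)\xi(0)\big)(u^\lambda(t))\,dt.
\]
This proves the analyticity statement for $k=2$. It also shows that $S_t(u_0)$ and $DS_t(u_0)h$ are continuous in $(t,u_0)$ up to $t=0$.

\textit{Smoothing.} For almost every $t$,
\[
\Sigma=p_t+L\int_0^s\ip{\gamma_t}\nu\nu,\qquad\theta_{ss}=-\eps^{-1}L^2\ip{\Sigma+F}\nu.
\]
Suppose that $(t,\gamma_0)\mapsto\gamma(t)$ is analytic into $H^k$ for some $k\ge2$. Then so is $\gamma_t$, and the resulting expression for $\theta_{ss}$ is analytic into $H^{k-1}$. By continuity it equals $\theta_{ss}$ for every $t>0$. Hence $\gamma(t)$ is analytic into $H^{k+2}$, and we conclude by induction. Finally, \eqref{identity} follows from \eqref{weak} and the $H^2$ continuity at $t=0$.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

\subsection{Stationary curves}

Let $\eK(m)$ and $\eE(m)$ be the complete elliptic integrals and $\sn(\cdot\,|\,m)$ the Jacobi sine with parameter $m$. The standard formulas $\eK'=\frac{\eE-(1-m)\eK}{2m(1-m)}$ and $\eE'=\frac{\eE-\eK}{2m}$ give
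\[
\frac d{dm}\frac{\eK-2\eE}{\sqrt{2m-1}}=\frac{\eK'}{(2m-1)^{3/2}}>0\qquad\text{on }(\tfrac12,1).
\]
Since $\eK-2\eE$ is negative at $m=\frac12$ and tends to $\infty$ as $m\to1$, for each $n\ge1$ the equation
\begin{equation}\label{closing}
\frac{\eK(m)-2\eE(m)}{\sqrt{2m-1}}=\frac1{2n\sqrt\eps}
\end{equation}
has exactly one solution $m\in(\frac12,1)$.

\begin{definition}
Let $\Gamma_0(s):=s$. For $n\ge1$ let $m$ solve \eqref{closing}, set $r:=2m-1$, and let $\Gamma_n$ be the curve with $p=0$ whose length $L$ and angle $\theta\in(0,2\pi)$ are given by
\begin{equation}\label{Gamma}
L=2n\eK\sqrt{\eps r},\qquad\cos\frac{\theta(s)}2=-\sqrt m\,\sn\big((2ns-1)\eK\,|\,m\big).
\end{equation}
We write $\cM_n$ for the set of images of $\Gamma_n$ under isometries of the plane, and $\Lambda_n:=E(\Gamma_n)$.
\end{definition}

\begin{theorem}[Classification and Morse index]\label{thm:stat}
The critical points of $E$ coincide with the stationary solutions of \eqref{flow}, and they form the set $\bigcup_{n\ge0}\cM_n$. We have $1=\Lambda_0<\Lambda_1<\dots$ and $\Lambda_n\to\infty$. At a point of $\cM_n$, the Hessian $Q$ of $E$ on $X$ has index $n$, and its kernel is spanned by the rotation $(1,0)$.
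\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
\textit{Classification.} At a critical point of \eqref{Etheta}, $\theta$ is smooth and $\theta_s(0)=\theta_s(1)=0$. By \eqref{DE}, $\ip\Sigma\nu=0$ and $\int\ip\Sigma\xi=0$. As $\ip\Sigma\xi_\sigma=\kappa\ip\Sigma\nu$, we get $\Sigma\equiv0$. The conditions $\Sigma\equiv0$ and $\kappa(0)=\kappa(1)=0$ in turn imply criticality, and they characterize stationary solutions.

Rotate the curve so that $d=r>0$. Then $\Sigma\equiv0$ reads
\begin{equation}\label{pendulum}
\frac\eps2\kappa^2=1-\frac{\cos\theta}r,\qquad\eps\theta_{\sigma\sigma}=\frac{\sin\theta}r.
\end{equation}
At $s=0$ this gives $\cos\theta(0)=r$, so $r\le1$. If $r=1$, then $\theta$ is constant and the curve is a unit segment. If $r<1$, we may assume after a reflection that $\theta(0)=\arccos r$. The solution of the pendulum equation is then
\[
\cos\frac\theta2=-\sqrt m\,\sn\Big(\frac\sigma{\sqrt{\eps r}}-\eK\,\Big|\,m\Big),\qquad m=\frac{1+r}2.
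\]
Its derivative vanishes exactly at the multiples of $2\eK\sqrt{\eps r}$, so \eqref{Gamma} holds for some $n\ge1$. It remains to impose $\int e^{i\theta}d\sigma=r$. We have $\int\sin\theta\,d\sigma=0$ by \eqref{pendulum}, and $\cos\theta=2m\sn^2-1$ gives $\int\cos\theta\,d\sigma=2n\sqrt{\eps r}(\eK-2\eE)$. So the remaining condition is exactly \eqref{closing}.

\textit{Energies.} Integrating the first equation in \eqref{pendulum} gives $\eps W=L-1$. Thus $L>1$ and $\Lambda_n=2L-1-\log r>1$ for $n\ge1$. By \eqref{closing} and \eqref{Gamma}, $\Lambda_n(\eps)=\Lambda_1(n^2\eps)$. Since $\Gamma_1$ is critical and depends smoothly on $\eps$, we have $\frac d{d\eps}\Lambda_1=W(\Gamma_1)>0$. So $\Lambda_n$ increases with $n$. It is unbounded, because a bound on $\Lambda_n$ would bound $L$ from above and $r$ from below, contrary to \eqref{Gamma}.

\textit{Second variation.} Put $\rho:=r/L$ and $a:=L/(\eps\rho)$, so that \eqref{pendulum} becomes $\theta_{ss}=a\sin\theta$ and $\theta_s^2=2a(r-\cos\theta)$. We differentiate \eqref{Etheta} twice in the direction $(\varphi,Lx)$ and use $\int\theta_s\varphi_s=-a\int\varphi\sin\theta$. The result is
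\begin{equation}\label{Q}
Q=\frac{J(\varphi)}\rho+\Big(x+\frac1\rho\int\varphi\sin\theta\Big)^2+2\eps Wx^2-\Big(\frac1\rho\int\varphi\cos\theta\Big)^2,
\end{equation}
where $J(\varphi):=\int a^{-1}\varphi_s^2+\varphi^2\cos\theta$. This is a compact perturbation of a positive definite form on $X$, and $(1,0)$ lies in its kernel. For $n=0$ it equals $x^2+\eps\int\varphi_s^2+\int\varphi^2-(\int\varphi)^2$, and the claim follows.

Let $n\ge1$. The two equations for $\theta$ show that $\phi:=\cos\frac\theta2$ satisfies
\[
-a^{-1}\phi_{ss}+\phi\cos\theta=m\phi,\qquad\phi_s(0)=\phi_s(1)=0.
\]
By \eqref{Gamma}, $\phi$ has exactly $n$ zeros. By Sturm's oscillation theorem, $m>0$ is the $(n+1)$-th Neumann eigenvalue of $J$. Hence $Q$ is positive on all nonzero $(\varphi,Lx)$ such that $\varphi$ is $L^2$-orthogonal to $\cos\theta$ and to the first $n$ eigenfunctions. The sum of index and nullity is therefore at most $n+1$.

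It now suffices to show that the index is at least $n$. Consider the $n$-dimensional space of pairs $(\varphi,0)$ with $\varphi=c_j\theta_s$ on $[\frac{j-1}n,\frac jn]$. At the nodes $j/n$ we have $\theta_s=0$ and $\cos\theta=r$, and $\theta_s$ solves $-a^{-1}\varphi_{ss}+\varphi\cos\theta=0$. So $J(\varphi)=0$ and $\int\varphi\sin\theta=0$, and $Q\le0$ on this space. Elements of $\ker Q$ are smooth and satisfy $\varphi_s(0)=0$. Since $\theta_{ss}\ne0$ at the nodes, this forces $c_1=\dots=c_n=0$. Our space thus meets $\ker Q$ trivially, and so it projects injectively into the negative spectral subspace of $Q$.
\end{proof}

We factor out rotations by working in $X_0:=\{u\in X\colon\int\theta=0\}$ and $U_0:=U\cap X_0$. By Theorem \ref{thm:stat}, the Hessian at a critical point is invertible on $X_0$.

\subsection{Convergence}

\begin{lemma}[Gradient inequality]\label{lem:loj}
For every $n\ge0$ there are $\delta_n,C>0$ such that all smooth $\gamma\in\AC$ with $\kappa(0)=\kappa(1)=0$ and $\abs{E(\gamma)-\Lambda_n}\le\delta_n$ satisfy
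\begin{equation}\label{loj}
\abs{E(\gamma)-\Lambda_n}+\dist_{H^2}(\gamma,\cM_n)^2\le C\,\cD(\gamma).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:loj}]
Under \eqref{bounds} we have $\norm\Sigma_\infty\le C\sqrt\cD$. By \eqref{DE} and $\eps\kappa_\sigma=-\ip{\Sigma+F}\nu$ it follows that
\begin{equation}\label{PS}
\norm{DE(u)}_{X^*}\le C\sqrt\cD,\qquad\norm{\theta_{ss}}_\infty\le C(1+\sqrt\cD).
\end{equation}
Take $\delta_n$ smaller than the distance from $\Lambda_n$ to the other critical values, and suppose that $\gamma_k$ violates \eqref{loj} with $C=k$. The left-hand side of \eqref{loj} is bounded, so $\cD(\gamma_k)\to0$. After rigid motions we may assume that $p_k=0$ and $u_k\in U_0$. By \eqref{PS}, a subsequence of $u_k$ converges in $X$ to a critical point $u_*$, which must correspond to a curve in $\cM_n$. Since the Hessian is invertible on $X_0$, for large $k$
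\[
\abs{E(u_k)-\Lambda_n}+\norm{u_k-u_*}_X^2\le C\norm{u_k-u_*}_X^2\le C\norm{DE(u_k)}_{X^*}^2\le C\,\cD(\gamma_k).
\]
This is a contradiction.
\end{proof}

\begin{theorem}[Exponential convergence]\label{thm:conv}
For every solution $\gamma$ there are $n\ge0$ and $\gamma_\infty\in\cM_n$ such that
\[
\norm{\gamma(t)-\gamma_\infty}_{H^k}\le C_ke^{-ct}\qquad\text{for all }t\ge1\text{ and all }k,
\]
where $c>0$ depends only on $n$ and $\eps$. For $n=0$ the optimal exponent is $c=2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\textit{Convergence.} By \eqref{identity}, $\cD\to0$ along a sequence of times tending to $\infty$. By \eqref{PS}, the energy therefore decreases to a critical value $\Lambda_n$. Lemma \ref{lem:loj} and $\frac d{dt}E=-\cD$ give
\begin{equation}\label{decay}
\int_t^\infty\cD\,dt'=E(\gamma(t))-\Lambda_n\le Ce^{-2ct}.
\end{equation}
We show that \eqref{decay}, for any $c>0$, implies the claim with the same $c$. By \eqref{speed} and the Cauchy--Schwarz inequality on unit intervals, $\gamma(t)$ has an $L^2$ limit $\gamma_\infty$, with $\norm{\gamma(t)-\gamma_\infty}\le Ce^{-ct}$. Choose $t_j\in[j,j+1]$ with $\cD(\gamma(t_j))\le Ce^{-2cj}$. By \eqref{loj}, $\dist_{H^2}(\gamma(t_j),\cM_n)\le Ce^{-cj}$. The set $\cM_n$ is closed in a finite-dimensional space, on which the $L^2$ and $H^2$ norms are equivalent. Hence $\gamma_\infty\in\cM_n$ and $\norm{\gamma(t_j)-\gamma_\infty}_{H^2}\le Ce^{-cj}$. By Theorem \ref{thm:wp}, the solution maps for times in $[1,3]$ are uniformly Lipschitz from an $H^2$ neighbourhood of $\gamma_\infty$ to $H^k$. This gives the estimate for $t\in[j+2,j+3]$ and all large $j$.

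\textit{The rate for $n=0$.} Let $h=(\varphi,x):=(\theta-\int\theta,L-1)$, and let $\abs h$ be its norm in $H^3\times\RR$. We already know that $\abs h$ decays exponentially. With $\zeta:=\varphi-\eps\varphi_{ss}$ we have, up to a rotation, $\Sigma=x+i\zeta+O(\abs h^2)$ in $H^1$. Therefore
\[
\cD=\cD_2+O(\abs h^3),\qquad\cD_2:=2x^2+\zeta(0)^2+\zeta(1)^2+\norm{\zeta_s}^2\ge c\abs h^2.
\]
As $\int\zeta=0$, Poincar\'e's inequality gives
\[
\cD_2\ge2x^2+\pi^2\norm\zeta^2\ge2\big(x^2+\norm\varphi^2+\eps\norm{\varphi_s}^2\big)=2Q(h).
\]
Also $E-1=\frac12Q(h)(1+O(\abs h))$. So $\cD\ge(4-C\abs h)(E-1)$ for large $t$, and \eqref{decay} holds with $c=2$. Straight segments evolve by $L_t=2/L-2$, so this exponent cannot be increased.
\end{proof}

\subsection{The basin of the unit segment}

\begin{theorem}[Generic convergence]\label{thm:basin}
The set $\cB_\eps$ of initial curves whose solution converges to a unit segment is open and dense in $\AC$. It contains $\{E\le\Lambda_1\}\setminus\cM_1$.
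\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:basin}]
By Theorem \ref{thm:conv}, $\gamma_0\in\cB_\eps$ if and only if $E(\gamma(t))<\Lambda_1$ for some $t$. So $\cB_\eps$ is open. If $E(\gamma_0)\le\Lambda_1$ and $\gamma_0\notin\cB_\eps$, then the energy is constant, and $\gamma_0\in\cM_1$ by \eqref{identity}.

For the density we use the semiflow $\bar S_t$ on $U_0$ obtained from $S_t$ by subtracting the mean of $\theta$. Let $u_*\in U_0$ be one of the countably many critical points with $n\ge1$, and let $P:=D\bar S_1(u_*)$. This operator is compact by Theorem \ref{thm:wp}.

\textit{Instability.} Let $h\in X_0$ with $Q(h)<0$. For small $\delta$, the solution starting from $u_*+\delta h$ has energy in $[\Lambda_n-\delta_n,\Lambda_n)$ for $t\le1$. By \eqref{loj}, $\frac d{dt}(\Lambda_n-E)=\cD\ge c(\Lambda_n-E)$. Integrating over $[0,1]$, dividing by $\delta^2$ and letting $\delta\to0$, we get $-Q(Ph)\ge-e^cQ(h)$. By iteration, $P$ has spectral radius larger than $1$.

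Split $X_0=X_+\oplus X_-$ spectrally, where $X_+\ne\{0\}$ corresponds to the eigenvalues of modulus larger than $1$. There are $a>b>1$ and an equivalent norm $\abs x=\max\{\abs{x_+},\abs{x_-}\}$ such that $\abs{Px_+}\ge a\abs{x_+}$ and $\abs{Px_-}\le b\abs{x_-}$. Let $B\subset U_0$ be a closed ball about $u_*$ on which $\abs{D\bar S_1-P}\le(a-b)/3$. If the difference $x$ of two points of $B$ lies in the open cone $\mathcal C:=\{\abs{x_+}>\abs{x_-}\}$, then so does the difference of their images under $\bar S_1$, and $\abs{x_+}$ grows by a factor of at least $b$. Consequently, two orbits of $\bar S_1$ that remain in $B$ never have their difference in $\mathcal C$.

\textit{Dense range.} Let $u_0\in U_0$ and $0<t_1<T$. We claim that $D\bar S_{T-t_1}(\bar S_{t_1}u_0)$ has dense range. Suppose that $\phi\in X_0^*$ annihilates the range, and set $\phi_t:=\phi\circ D\bar S_{T-t}(\bar S_tu_0)$. By the chain rule $\phi_t=0$ for $0<t\le t_1$. By Theorem \ref{thm:wp}, $\phi_t$ is analytic in $t\in(0,T)$, so it vanishes identically. Letting $t\to T$ gives $\phi=0$.

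\textit{Conclusion.} For $k\ge1$ let $A$ be the closed set of those $u\in U_0$ with $\bar S_ju\in B$ for all integers $j\ge k$. Suppose that $u_0$ is an interior point of $A$. Then so is $u_1:=\bar S_{t_1}u_0$ for small $t_1>0$. By the previous step there is $h$ with $D\bar S_k(u_1)h\in\mathcal C$. For small $\delta>0$ both $u_1$ and $u_1+\delta h$ belong to $A$, while $\bar S_k(u_1+\delta h)-\bar S_k(u_1)\in\mathcal C$. This is impossible, so $A$ is nowhere dense. By Theorem \ref{thm:conv}, every $u\in U_0$ which does not converge to the segment lies in one of these countably many sets. Baire's theorem completes the proof.
\end{proof}

\section{Vanishing bending energy}\label{sec:limit}

From now on all constants are independent of $\eps\in(0,1]$, and $\gamma^\eps$ denotes the solution of \eqref{flow} with initial curve $\gamma_0$. The limit system is
\begin{equation}\label{flow0}
\ip{\gamma_t}\nu=\kappa,\qquad p_t=\xi(0)-F,\qquad q_t=F-\xi(1).
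\end{equation}
Its solution, and all quantities derived from it, will carry a tilde.

\subsection{The limit flow}

\begin{lemma}\label{lem:zero}
For every $\gamma_0\in\AC$, system \eqref{flow0} has a unique maximal solution $\tg\in C([0,T_0);\AC)\cap C^\infty(I\times(0,T_0))$ with $\tg(0)=\gamma_0$. If $T_0<\infty$, then $\norm{\tilde\kappa}$ is unbounded. If $E_0(\gamma_0)+\norm{\kappa_{\gamma_0}}\le R$, there are $T_*,C>0$ depending only on $R$ such that $T_0>T_*$ and
\begin{equation}\label{smooth0}
\norm{\tilde\kappa}\le C,\qquad\norm{\tg_t}_{H^j}\le Ct^{-j/2}\qquad\text{for }0<t\le T_*,\ j=0,1,2,3.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
We omit tildes. As in Lemma \ref{lem:angle}, a solution satisfies \eqref{vw} and \eqref{angle} with $\eps=0$ and $v=\kappa$. In the time variable $\tau$ given by $d\tau=L^{-2}dt$, these equations read
\begin{equation}\label{heat}
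u_\tau=(\Delta\theta,0)+G(u),\qquad G(u):=\big(L(v_1\delta_1-v_0\delta_0+w\theta_s),\ L^2g\big).
\end{equation}
The map $G$ takes values in $H_{-2/3}\times\RR$. It is a continuous polynomial in $\theta_s\in L^2$, with coefficients that are analytic in $(\theta,L)\in C(I)\times\RR$. Let $(\theta_0,L_0)$ be the initial datum. For some $\rho=\rho(R)>0$, the map $G$ extends holomorphically to the subset
\[
\{\norm{\theta-\theta_0}_\infty+\abs{L-L_0}<\rho,\ \norm{\theta_s}<\norm{(\theta_0)_s}+1\}
\]
of the complexification of $X$, with supremum and Lipschitz constant bounded in terms of $R$. For complex $\tau$ with $\abs{\arg\tau}<\frac\pi4$ and $\abs\tau<1$, cosine series and interpolation give
\begin{gather*}
\norm{e^{\tau\Delta}}_{H_{-2/3}\to H_1}\le C\abs\tau^{-5/6},\qquad\norm{e^{\tau\Delta}}_{H_{-2/3}\to L^2}\le C\abs\tau^{-1/3},\\
\norm{e^{\tau\Delta}\theta_0-\theta_0}\le C\abs\tau^{1/2},\qquad\norm{e^{\tau\Delta}\theta_0-\theta_0}_\infty\le C\abs\tau^{1/4}.
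\end{gather*}
Restrict this sector to $\abs\tau<\tau_*(R)$ with $\tau_*$ small. Duhamel's formula for \eqref{heat}, integrated along $[0,\tau]$, is then a contraction on a small ball about $(e^{\tau\Delta}\theta_0,L_0)$ in the space of bounded holomorphic $X$-valued functions. Its fixed point is real for real $\tau$, is continuous at $\tau=0$, and satisfies $\norm{\theta-\theta_0}+\abs{L-L_0}\le C\abs\tau^{1/2}$. The same contraction estimate on real intervals gives uniqueness.

On a smaller sector, Cauchy's estimate gives $\norm{\theta_\tau}\le C\abs\tau^{-1/2}$. The equation $\theta_{ss}=\theta_\tau-Lw\theta_s$ then gives $\norm{\theta_{ss}}\le C\abs\tau^{-1/2}$ and, by induction, holomorphy into every $H^k$. So $z:=L(\cos\theta,\sin\theta)$ satisfies
\[
\norm{z-z(0)}\le C\abs\tau^{1/2},\qquad\norm z_{H^1}\le C,\qquad\norm z_{H^2}\le C\abs\tau^{-1/2}.
\]
A second application of Cauchy's estimate yields $\norm{z_\tau}_{H^j}\le C\tau^{-(j+1)/2}$ for real $\tau$ and $j=0,1,2$.

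Return to the variable $t$, define $p$ by $p_t=\xi(0)-F$, and let $\gamma:=p+\int_0^sz$. By \eqref{angle} we have $L\theta_t=\kappa_s+w\theta_s$ and $\kappa(j)=v_j$ for $j=0,1$. Hence $\gamma_t$ and $w\xi+\kappa\nu$ agree at $s=0$ and have the same $s$-derivative. So they coincide, which gives \eqref{flow0} and the case $j=0$ of \eqref{smooth0}. Finally, $E_0$ decreases by \eqref{weak}, so the solution can be continued as long as $\norm\kappa$ stays bounded.
\end{proof}

\subsection{Convergence}

The next lemma bounds the curvature by the dissipation, uniformly in $\eps$, provided the bending energy is small compared with that of a loop.

\begin{lemma}\label{lem:coerc}
If $\gamma\in\AC$ is smooth, $\kappa(0)=\kappa(1)=0$ and $W\le\eps^{-1/2}$, then $W\le\cD$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coerc}]
Let $a^2:=\int\kappa^2d\sigma$ and $b^2:=\int\kappa_\sigma^2d\sigma$. Then $\norm\kappa_\infty^2\le ab$ and $\eps a^4\le4$. Therefore
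\[
a\sqrt\cD\ge\int\kappa v\,d\sigma\ge a^2+\eps b^2-\frac\eps2a^3b\ge a^2-\frac\eps{16}a^6\ge\frac34a^2.
\]
Hence $2W=a^2\le\frac{16}9\cD$.
\end{proof}

\begin{theorem}[The limit $\eps\to0$]\label{thm:limit}
Let $\gamma_0\in\AC$ and $0<T<T'<T_0$. There are $\eps_0,C>0$, depending only on $T$, $T'$ and a bound for $E_0(\gamma_0)+\sup_{[0,T']}\norm{\tilde\kappa}$, such that for $\eps\le\eps_0$ and $t\in[0,T]$
\[
\norm{\gamma^\eps(t)-\tg(t)}_{H^1}\le C\sqrt\eps,\qquad W(\gamma^\eps(t))\le C,\qquad\norm{\gamma^\eps(t)-\tg(t)}_{C^1}\le C\eps^{1/4}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The last estimate follows from the first two by interpolation. Let $\eps\le T'-T$ and write $\gamma=\gamma^\eps$. Lemma \ref{lem:zero}, applied also from later initial times, shows that \eqref{smooth0} holds on $(0,T']$. In particular $\norm{\tg(t+\eps)-\tg(t)}_{H^1}\le C\sqrt\eps$. We may therefore replace $\tg(t)$ by $\tg(t+\eps)$, and we do so without changing notation. With $\mu(t):=(t+\eps)^{-1}$ we then have
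\begin{equation}\label{mu}
\norm{\tg_t}_{H^j}\le C\mu^{j/2}\quad(0\le j\le3),\qquad\norm{\partial_s^j\tg_t}_\infty\le C\mu^{j/2+1/4}\quad(0\le j\le2).
\end{equation}
Both flows satisfy \eqref{bounds}. The symbols $W$ and $\cD$ refer to $\gamma$.

\textit{The relative energy.} Let $y:=\gamma-\tg$, $N^2:=(y_t,y_t)_\gamma$ and
\[
\Phi:=L+\eps W-\int\ip{\tilde\xi}{\gamma_s}=\frac L2\norm{\xi-\tilde\xi}^2+\eps W,\qquad Y:=\eps+\Phi+\abs{y(0)}^2+\abs{y(1)}^2.
\]
Then $Y(0)\le C\eps$. We have $(L-\tilde L)\int\tilde\xi=d-\tilde d-L\int(\xi-\tilde\xi)$ and $\abs{\int\tilde\xi}\ge c$. It follows that
\begin{equation}\label{control}
\abs{L-\tilde L}^2+\abs{F-\tilde F}^2+\norm{\xi-\tilde\xi}^2+\norm y_{H^1}^2+\eps\norm{y_{ss}}^2\le CY.
\end{equation}
So it suffices to prove $Y\le C\eps$. We work on the largest interval $[0,T_\eps]\subset[0,T]$ on which $Y\le\sqrt\eps$. There, Lemma \ref{lem:coerc} and \eqref{speed} give
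\begin{equation}\label{boot}
\norm\kappa^2\le C\cD,\qquad\abs{L_t}\le C(1+\cD)\qquad\text{for }t>0.
\end{equation}

By \eqref{weak}, $\Phi_t=\int\ip{\Sigma+F-\tilde\xi}{\gamma_{st}}-\int\ip{\tilde\xi_t}{\gamma_s}$. We insert $\gamma_{st}=y_{st}+\tg_{st}$, note that $\tilde\xi=\tilde\Sigma+\tilde F$, and test both flows with $\eta=y_t$ in \eqref{weak}. This gives $\Phi_t+N^2=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&:=(\tg_t,y_t)_{\tg}-(\tg_t,y_t)_\gamma,&R_2&:=\ip{F-\tilde F}{y_t(1)-y_t(0)},\\
R_3&:=\int\ip{\xi-\tilde\xi}{\tg_{st}}-\ip{\tilde\xi_t}{\gamma_s},&R_4&:=\int\ip{\Sigma+F-\xi}{\tg_{st}}.
\end{align*}

\textit{$R_1$-term:} The endpoint contributions cancel, so $R_1=\int\ip{y_t}b$ with $b:=\tilde L\ip{\tg_t}{\tilde\nu}\tilde\nu-L\ip{\tg_t}\nu\nu$. By \eqref{mu} and \eqref{control}, $\norm b\le C\mu^{1/4}\sqrt Y$ and $\norm b_{L^1}\le C\sqrt Y$. The normal part of $y_t$ is bounded in $L^2$ by $CN$. The tangential part $\omega:=\ip{y_t}\xi$ satisfies $\abs{\omega(0)},\abs{\omega(1)}\le N$ and
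\[
\omega_s=(L_t-\tilde L_t)-\ip{\tg_{st}}{\xi-\tilde\xi}+\theta_s\ip{y_t}\nu.
\]
The first term does not depend on $s$, and the other two have $L^1$ norm at most $C(\mu^{1/2}\sqrt Y+\norm\kappa N)$. Integrating over $I$ bounds the first term, and we get $\norm\omega_\infty\le C(1+\norm\kappa)N+C\mu^{1/2}\sqrt Y$. With \eqref{boot} and $\mu\ge c$ we obtain
\[
R_1\le\tfrac14N^2+C(\mu^{1/2}+\cD)Y.
\]

\textit{$R_2$-term:} Both $R_2$ and $\frac d{dt}(\abs{y(0)}^2+\abs{y(1)}^2)$ are at most $CN\sqrt Y$.

\textit{$R_3$-term:} Since $\tg_{st}=\tilde L_t\tilde\xi+\tilde L\tilde\xi_t$ and $\tilde\xi_t\perp\tilde\xi$,
\[
R_3=-\frac{\tilde L_t}2\norm{\xi-\tilde\xi}^2+(\tilde L-L)\int\ip{\tilde\xi_t}{\xi-\tilde\xi}\le C\mu^{1/2}Y.
\]

\textit{$R_4$-term:} We have $\Sigma+F-\xi=-\eps L^{-3}\gamma_{sss}-\frac32\eps\kappa^2\xi$. The second summand contributes at most $C\mu^{3/4}Y$. As $\gamma_{ss}=0$ at the endpoints, the first contributes
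\[
\frac\eps{L^3}\int\ip{\gamma_{ss}}{\tg_{sst}}=\frac\eps{2L^3}\frac d{dt}\norm{\tg_{ss}}^2+\frac\eps{L^3}\Big(\ip{y_s}{\tg_{sst}}\Big|_0^1-\int\ip{y_s}{\tg_{ssst}}\Big).
\]
By \eqref{control} and $Y\ge\eps$ we have $\norm{y_s}\le C\eps^{-1/2}Y$ and $\norm{y_s}_\infty\le C\eps^{-1/4}\sqrt Y\le C\eps^{-3/4}Y$. By \eqref{mu} and $\eps\mu\le1$, the last term is therefore at most $C\eps^{1/4}\mu^{5/4}Y$. The function $\Psi:=\frac12L^{-3}\norm{\tg_{ss}}^2$ is bounded, and by \eqref{boot} the first term is at most $\eps\Psi_t+C(1+\cD)Y$.

Collecting these estimates, we arrive at
\[
Y_t\le C\big(\mu^{3/4}+\eps^{1/4}\mu^{5/4}+\cD\big)Y+\eps\Psi_t\qquad\text{on }(0,T_\eps).
\]
The bracket has integral at most $C$ over $(0,T)$, by \eqref{identity} and $\int_0^\infty\eps^{1/4}\mu^{5/4}dt=4$. Integration and Gronwall's lemma give $Y\le C\eps$ on $[0,T_\eps]$. For small $\eps$ this is less than $\sqrt\eps$, so $T_\eps=T$.
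\end{proof}

\begin{theorem}[Global limit flows]\label{thm:global}
If $T_0=\infty$, then $\gamma_0\in\cB_\eps$ for all sufficiently small $\eps$. We have $T_0=\infty$ whenever the tangent of $\gamma_0$ takes values in an open half-circle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\textit{Convergence to a segment.} Let $T_0=\infty$. The dissipation of $\tg$ tends to zero along a sequence of times. Along it $\norm{\tilde\kappa}\to0$ and $\abs{\tilde F}\to1$, so $E_0(\tg(t))$ decreases to $1$.

Let $\mathcal K:=\{\gamma\in\AC\colon E_0\le2,\ W\le1\}$. By Lemma \ref{lem:zero} and Theorem \ref{thm:limit}, there is $T_1\in(0,1]$ such that, for all small $\eps$, every solution of \eqref{flow} starting in $\mathcal K$ has $W\le\eps^{-1/2}$ on $[0,T_1]$. Choose $T$ with $E_0(\tg(T))<1+T_1/4$. By Theorem \ref{thm:limit}, for small $\eps$ we have $E_\eps(\gamma^\eps(T))\le1+T_1/2$, and $W(\gamma^\eps)\le\eps^{-1/2}$ on $[T,T+1]$.

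By \eqref{identity}, every interval of length $T_1/2$ in $[T,\infty)$ contains a time $t$ at which $\cD\le1$. If $W\le\eps^{-1/2}$ at that time, then $\gamma^\eps(t)\in\mathcal K$ by Lemma \ref{lem:coerc}. So $W\le\eps^{-1/2}$ on $[t,t+T_1]$, and the second half of this interval contains another such time. By induction the bound holds for all $t\ge T$. It is inherited by the stationary limit, which is straight by Lemma \ref{lem:coerc}.

\textit{Graphs.} We omit tildes and rotate so that $\abs{\theta}\le\alpha<\frac\pi2$ at $t=0$. With $\beta:=\arg d$ we have
\[
\theta_t=\theta_{\sigma\sigma}+w\theta_\sigma,\qquad\theta_\sigma(0)=\abs F\sin(\theta(0)-\beta),\qquad\theta_\sigma(1)=\abs F\sin(\beta-\theta(1)).
\]
As long as $\abs\theta<\frac\pi2$, the angle $\beta$ lies between $\min\theta$ and $\max\theta$. The boundary conditions then force $\theta_\sigma=0$ at every maximum point of $\theta(\cdot,t)$, including the endpoints. Hence $\theta_t\le0$ at such points, and $\max\theta$ does not increase. The same argument applies to $-\theta$, so $\abs\theta\le\alpha$ on $[0,T_0)$.

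Following \cite{EH}, observe that $\kappa$ and $\cos\theta$ both solve $\phi_t=\phi_{\sigma\sigma}+w\phi_\sigma+\kappa^2\phi$. Their quotient therefore solves a parabolic equation without zeroth order term. At the endpoints its modulus is at most $\abs F/\cos\alpha\le C$. By the maximum principle $\kappa$ is bounded on $[t_1,T_0)$ for any $t_1>0$, and Lemma \ref{lem:zero} gives $T_0=\infty$.
\end{proof}

\section{The numerical experiments revisited}\label{sec:exp}

The sine-shaped initial curve of \cite[Section 3]{Badal} is a graph. By Theorems \ref{thm:global} and \ref{thm:conv}, for all sufficiently small $\eps$ its evolution converges to a unit segment at the rate $e^{-2t}$. For symmetric curves the outcome can be decided for every $\eps$.

\begin{corollary}[Symmetric curves]\label{cor:sym}
Let $\gamma_0\in\AC$ satisfy $\gamma_0(1-s)=\mathcal S\gamma_0(s)$, where $\mathcal S$ is the reflection in a line. Then $\xi(\frac12)=\pm d/\abs d$, and the following hold.
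\begin{enumerate}
\item If the sign is $+$, then for every $\eps>0$ the solution converges to a unit segment.
\item If the sign is $-$, then for every $\eps>0$ the solution converges to a curve in $\cM_n$ with $n$ odd, and $n=1$ if $E_\eps(\gamma_0)<\Lambda_3$. Moreover, $T_0<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
System \eqref{flow} is invariant under isometries and under $s\mapsto1-s$. By uniqueness the symmetry persists. Both $d$ and $\xi(\frac12)$ are then perpendicular to the axis of $\mathcal S$. So $\ip{\xi(\frac12)}{d/\abs d}=\pm1$, and by continuity this value is constant in time and passes to the limit. By \eqref{Gamma}, it equals $1$ for $\Gamma_0$, equals $-1$ for $\Gamma_n$ with $n$ odd, and lies in $(0,1)$ for even $n\ge2$. The claims follow from Theorems \ref{thm:stat}, \ref{thm:conv} and \ref{thm:global}.
\end{proof}

A symmetric $\gamma$-shaped curve falls under the second case and never unfolds. Its limit is a saddle point of the energy, and by Theorem \ref{thm:basin} there are arbitrarily small perturbations of the initial curve which converge to a unit segment. This accounts for the different behaviour of the two $\gamma$-shaped curves simulated in \cite{Badal}.

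\end{document}
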